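\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\wO}{\mathsf{O}}
\newcommand{\low}{\mathfrak{s}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
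\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudomodes in higher dimensions]{Pseudomodes for multi-dimensional Schr\"odinger operators with rough complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a large-energy theory of pseudomodes for $-\Delta+V$ in $\Real^d$ that needs neither symmetry nor regularity of the complex potential. If $d\geq2$ and $V$ is any bounded measurable function, the resolvent norm diverges in the whole strip delimited by the lower and upper mean values of $\Im V$. This is false for $d=1$. If $V$ and its first $N\geq0$ derivatives are bounded and $\Im V$ has opposite signs in two opposite cones, there are pseudomodes with the decay rate $\lambda^{-(N+1)/2}$, for all large $\lambda$ if $d\geq3$ and in quadratic mean in every dimension. The exponent is optimal. Unbounded potentials and general curves in the complex plane are covered too.
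\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a non-normal operator $H$ says little about its resolvent, and hence little about the stability of its eigenvalues or the evolution it generates. These are governed by the \emph{pseudospectrum}, see \cite{TE}. A number $\lambda$ lies in the $\eps$-pseudospectrum if it lies in the spectrum or if $\|(H-\lambda)u\|<\eps\|u\|$ for some $u$, called a \emph{pseudomode}.

We study the operators $H_V:=-\Delta+V$ in $L^2(\Real^d)$ with complex $V$. The quality of the best pseudomode is
\[
\low_V(\lambda):=\inf\big\{\|(H_V-\lambda)u\| : u\in C_0^\infty(\Real^d),\ \|u\|=1\big\},
\]
and the problem is to decide when, and how fast,
\begin{equation}\label{objective}
\low_V(\lambda)\to0\qquad\text{as}\qquad\lambda\to\infty\quad\text{in}\quad\Omega\subset\Com .
\end{equation}

Semiclassical pseudomodes for smooth potentials go back to Davies \cite{Davies} and exist in every dimension \cite{Zworski,DSZ}; see \cite{Trefethen} for one-dimensional non-smooth symbols. They give \eqref{objective} for potentials that can be rescaled. Krej\v ci\v r\'ik and Siegl \cite{KS} treated \eqref{objective} directly for a wide class of potentials on the line. Their JWKB construction was later adapted to other one-dimensional operators \cite{AS,KN,N1}, and was complemented by sharp resolvent estimates \cite{ArS,N2} (see also \cite{HK}). It reaches $d\geq2$ only through separation of variables, radial symmetry, and perturbations of these situations. It reaches irregular potentials only as controlled perturbations of regular ones. The following questions have thus remained.
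\begin{itemize}
\item Which potentials in $\Real^d$ satisfy \eqref{objective} when no variable separates?
\item How much regularity is really needed, and what is the best decay rate?
\item Do the one-dimensional ranges for $\Re V$ and $\Omega$ persist?
\end{itemize}
Our answers are Theorem~\ref{thm:all} (arbitrary bounded potentials), Theorems~\ref{thm:real} and~\ref{thm:curves} (decay rates, both derived from the local Theorem~\ref{thm:local}) and Theorem~\ref{thm:sharp} (optimality).

\subsection*{Every bounded potential has pseudomodes}
Let $m_-\leq m_+$ be the lower and upper mean values of $\Im V$ over large balls, see \eqref{means}. For $d\geq2$ and \emph{every} $V\in L^\infty(\Real^d)$ we prove that
\begin{equation}\label{intro.all}
\|(H_V-E-ib)^{-1}\|\to\infty\quad\text{as }E\to+\infty,\qquad\text{uniformly in }b\in[m_-,m_+].
\end{equation}
No larger strip can be described in terms of mean values. On the line, \eqref{intro.all} fails, even if $\Im V$ stays away from zero with opposite signs near $\pm\infty$. The reason is that a bounded potential can reflect a wave travelling in one direction, but not the waves travelling in most directions at once.

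\subsection*{Regularity, dimension and decay rates}
Let $V\in W^{N,\infty}(\Real^d)$, where $N=0$ is allowed. Suppose that $\pm\Im V\geq c>0$ far out in two opposite cones, however narrow. Then
\begin{equation}\label{intro.rate}
\low_V(\lambda)\ls\lambda^{-\frac N2-\theta_d},\qquad
\theta_d:=\begin{cases}0,&d=1,\\ 1/4,&d=2,\\ 1/2,&d\geq3,\end{cases}
\end{equation}
as $\lambda\to+\infty$. For $d=1$ and $N\geq1$ this is the rate of \cite[Thm.~3.7]{KS}. For $d\geq3$ a whole derivative is gained, and a merely measurable potential has a resolvent of norm at least $c\lambda^{1/2}$. In every dimension we also have
\begin{equation}\label{intro.mean}
\Big(\frac1\Lambda\int_\Lambda^{2\Lambda}\low_V(\lambda)^2\,\der\lambda\Big)^{\frac12}\ls\Lambda^{-\frac{N+1}2}.
\end{equation}

\subsection*{Optimality}
The exponent in \eqref{intro.mean} is optimal for all $N$ and $d$. The exponent in \eqref{intro.rate} is optimal for all $N$ if $d\neq2$. For $d=2$ the best exponent valid at \emph{all} energies lies between $N/2+1/4$ and $N/2+1/2$, and we do not determine it.

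\subsection*{Unbounded potentials}
The ranges found in \cite{KS} for polynomial-like potentials extend to every dimension without symmetry. If $|\Im V|$ grows like $|x|^\gamma$, the real part may grow like any power below $2\gamma+2$. For purely imaginary potentials we recover the region $\Omega$ of \cite[Ex.~5.3]{KS}. If $d\geq3$, no regularity is needed for potentials of size $|x|^\gamma$ with $\gamma<2$.

\subsection*{The method}
Instead of expanding one pseudomode, we construct a large family and show that its average error is small. The gain from averaging over directions is that of the velocity averaging lemma \cite{GLPS}; it was used for rough coefficients in the Calder\'on problem by Haberman and Tataru \cite{HT}. We also use a trace inequality of Agmon--H\"ormander type \cite{AH} and the classical device of subtracting an advanced solution from a retarded one, cf.~\cite{DH}. The role of mean values at high energies is familiar from damped waves on compact manifolds \cite{Sj}.

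\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} explains the strategy. Section~\ref{sec:all} proves \eqref{intro.all}. Section~\ref{sec:local}, which is independent of it, contains the quantitative construction. This is applied in Section~\ref{sec:rates}, and optimality is shown in Section~\ref{sec:sharp}.

\subsection*{Notations}
We put $D:=-i\nabla$, $\langle x\rangle:=(1+|x|^2)^{1/2}$ and $s_+:=\max\{s,0\}$. The $L^2$ norm is $\|\cdot\|$, the inner product is linear in its first entry, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. The symbols $\ls$, $\gs$, $\approx$ hide constants independent of the asymptotic parameters. By $\BigO(h^\infty)$ we mean $\BigO(h^l)$ for every $l$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V\in L^\infty_{\rm loc}(\Real^d)$, and $H_V$ is any closed extension of $-\Delta+V$ defined on $C_0^\infty(\Real^d)$. Then $\|(H_V-\lambda)^{-1}\|\geq1/\low_V(\lambda)$, with the norm set to $\infty$ on the spectrum. Compactly supported $H^2$ functions may be used in the definition of $\low_V$. For bounded $V$ we take the domain $H^2(\Real^d)$. In that case all $H^2$ functions may be used, and equality holds because $H_V^*$ is the complex conjugate of $H_V$.

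\subsection{The scaling}
Let $k,L>0$, $t\in\Real$, $z\in\Com$ and $x_0\in\Real^d$. The substitution $x=x_0+Ly$ shows that $H_V-z-(1+t)k^2$ is unitarily equivalent to
\begin{equation}\label{scaling}
\frac kL\Big(-h\Delta-\frac{1+t}h+Q\Big),\qquad h:=\frac1{kL},\quad Q(y):=\frac Lk\big(V(x_0+Ly)-z\big).
\end{equation}
The function $Q$ depends on $h$ and may oscillate on the scale of the wavelength $h$.

\subsection{The strategy}
On a wave $e^{i\omega\cdot y/h}\phi(y)$ with $\omega\in\Sph$, the operator in the brackets (with $t=0$) acts approximately as the transport operator $2\omega\cdot D+Q$. A wave that is first amplified and then damped along its ray is therefore localised. The obstruction is that $Q$ scatters it into other directions. If $p(D)$ is the free part of the operator, an error $r$ can be traded for $(Q-i)w$, where $w:=-(p(D)+i)^{-1}r$. Thus only the part of $r$ with frequencies near the sphere $\{p=0\}$ matters. A given Fourier mode of $Q$ maps few points of this sphere back to it.

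\subsection{Averaging over directions}
The last observation is made precise as follows.

\begin{Lemma}\label{lem:sphere}
Uniformly in $s\in\Real$ and $q\in\Real^d$,
\[
\int_{\Sph}\langle s+\omega\cdot q\rangle^{-2}\,\der\omega\ls\langle q\rangle^{-2\theta_d}.
\]
\end{Lemma}
\begin{proof}
We may assume $d\geq2$ and $|q|\geq1$. The variable $\tau=\omega\cdot q/|q|$ has density $c(1-\tau^2)^{(d-3)/2}$ on $(-1,1)$. Hence each set $\{\omega: j\leq s+\omega\cdot q<j+1\}$, $j\in\mathbb Z$, has measure $\ls|q|^{-2\theta_d}$. Now sum over $j$.
\end{proof}

\section{Pseudomodes for arbitrary bounded potentials}\label{sec:all}

In this section $d\geq2$, so that $\theta_d>0$. For $V\in L^\infty(\Real^d)$ let $V_R(x)$ be the mean of $V$ over the ball $B(x,R)$, and put
\begin{equation}\label{means}
m_-:=\sup_{R>0}\inf_{x}\Im V_R(x),\qquad m_+:=\inf_{R>0}\sup_x\Im V_R(x).
\end{equation}
For fixed $R$, the means of $V$ and $V_R$ over a ball of radius $R'$ differ by $\BigO(R/R')$. Hence $m_-\leq m_+$, and $m_\pm$ are also the limits as $R\to\infty$.

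\subsection{The limiting transport operators}

\begin{Lemma}\label{lem:transport}
Let $h_j\to0+$ and let $Q_j\to Q$ weakly-$*$ in $L^\infty(\Real^d)$. Suppose that $\|(-h_j\Delta-h_j^{-1}+Q_j)u\|\geq\eps\|u\|$ for all $j$ and $u\in H^2(\Real^d)$. Then
\begin{equation}\label{transport}
\forall\omega\in\Sph,\ \forall\phi\in C_0^\infty(\Real^d),\qquad\|(2\omega\cdot D+Q)\phi\|\geq\eps\|\phi\|.
\end{equation}
\end{Lemma}
\begin{proof}
Fix $\phi$ and put
\[
F_j:=(Q_j-Q)\phi,\qquad w_{j,\omega}:=-(2\omega\cdot D+h_j|D|^2+i)^{-1}F_j\in H^2(\Real^d).
\]
The $F_j$ have a common compact support and tend weakly to zero in $L^2$. By Lemma~\ref{lem:sphere} and Rellich's theorem,
$\int\|w_{j,\omega}\|^2\,\der\omega\ls\|F_j\|^2_{H^{-\theta_d}}\to0$.
Along a subsequence, $\|w_{j,\omega}\|\to0$ for almost every $\omega$. For $u:=e^{i\omega\cdot x/h_j}(\phi+w_{j,\omega})$ we have
\[
e^{-i\omega\cdot x/h_j}(-h_j\Delta-h_j^{-1}+Q_j)u=(2\omega\cdot D+Q)\phi-h_j\Delta\phi+(Q_j-i)w_{j,\omega}.
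\]
This proves the inequality for almost every $\omega$, and by continuity for all.
\end{proof}

We say that a real function $W$ has \emph{property $(c,S)$} if the following holds for every direction and almost every line with that direction. The means of $W$ over the segments of the line of length at least $S$ all have the same sign and modulus at least $c$. The sign may depend on the line.

\begin{Lemma}\label{lem:lines}
If $\|Q\|_\infty\leq M$ and \eqref{transport} holds, then $\Im Q$ has property $(c,S)$ with $c,S>0$ depending only on $\eps$ and $M$.
\end{Lemma}
\begin{proof}
Fix $\omega$. Apply \eqref{transport}, for $\pm\omega$, to products of a function on $\omega^\perp$ and a function of $s=\omega\cdot x$ taken from a countable set dense in $H^1(\Real)$. For almost every line parallel to $\omega$, the restriction $q$ of $Q$ to the line then satisfies
\[
\|(\pm2D_s+q)\phi\|\geq\eps\|\phi\|,\qquad\phi\in H^1(\Real).
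\]
Let $T:=9e^{2+2M}\eps^{-2}$, $a\in\Real$ and $\Phi(s):=\frac12\int_a^s\Im q$. Let $\zeta$ equal $1$ on $[a,a+T]$ and decrease linearly to $0$ on the two adjacent unit intervals. Insert $\phi=\zeta\exp(\mp\frac i2\int_a^sq)$ and add the squared inequalities:
\[
8\int|\zeta'|^2\cosh2\Phi\ \geq\ 2\eps^2\int\zeta^2\cosh2\Phi\ \geq\ 2\eps^2T .
\]
If $|\Phi(a+T)|\leq1$, the left side is at most $16e^{2+2M}$, which is impossible. So $|\int_a^{a+T}\Im q|>2$ for all $a$, and by continuity the sign does not depend on $a$. The claim follows with $c:=1/T$ and $S:=T(2+MT)$.
\end{proof}

\subsection{Rigidity of the sign}

\begin{Lemma}\label{lem:rigid}
Given $M,c,S>0$, there is $R>0$ such that $\int_{B(0,R)}W\neq0$ for every $W$ with property $(c,S)$ and $\|W\|_\infty\leq M$.
\end{Lemma}
\begin{proof}
Otherwise, taking $R=j$ and rescaling, we find functions $W_j$ with property $(c,S/j)$, $\|W_j\|_\infty\leq M$ and $\int_{B(0,1)}W_j=0$. A subsequence has a weak-$*$ limit $W$, and $\int_{B(0,1)}W=0$. For $\tau>0$ put
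\[
(X_\tau F)(x,\omega):=\frac1\tau\int_0^\tau F(x+s\omega)\,\der s .
\]
For fixed $\omega$ this is a Fourier multiplier whose symbol is $\ls\langle\tau\omega\cdot q\rangle^{-1}$. By Lemma~\ref{lem:sphere} and Rellich's theorem, applied to cut-offs of $W_j-W$, we get $X_\tau W_j\to X_\tau W$ \emph{strongly} in $L^2_{\rm loc}(\Real^d\times\Sph)$. For $s\in\Real$ and $j\geq S/\tau$,
\[
(X_\tau W_j)(x,\omega)\,(X_\tau W_j)(x+s\omega,\omega)\geq c^2\qquad\text{for a.e. }(x,\omega).
\]
Let $j\to\infty$ and then $\tau\to0$. For each $s$ we obtain $W(x)W(x+s\omega)\geq c^2$ for a.e.\ $(x,\omega)$. Thus $W(x)W(y)\geq c^2$ for a.e.\ $(x,y)$, which contradicts $\int_{B(0,1)}W=0$.
\end{proof}

\begin{Theorem}\label{thm:all}
Let $d\geq2$ and $V\in L^\infty(\Real^d)$. Then
\[
\lim_{E\to+\infty}\ \sup_{b\in[m_-,m_+]}\low_V(E+ib)=0 .
\]
\end{Theorem}
\begin{proof}
Suppose that $\low_V(k_j^2+ib_j)\geq\eps>0$ with $k_j\to\infty$ and $b_j\in[m_-,m_+]$. Put $M:=1+2\|V\|_\infty$. Take $c,S$ from Lemma~\ref{lem:lines} and $R$ from Lemma~\ref{lem:rigid}. By \eqref{means} and the continuity of $V_{Rk_j}$, there are points $x_j$ with $|\Im V_{Rk_j}(x_j)-b_j|\leq1/j$.

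Use \eqref{scaling} with $k=L=k_j$, $t=0$, $z=ib_j$ and $x_0=x_j$. A subsequence of $Q_j:=V(x_j+k_j\,\cdot)-ib_j$ has a weak-$*$ limit $Q$ with $\|Q\|_\infty\leq M$ and $\int_{B(0,R)}\Im Q=0$. By Lemmata~\ref{lem:transport} and~\ref{lem:lines}, $\Im Q$ has property $(c,S)$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\begin{Remark}[The strip is maximal]
Let $b\notin[m_-,m_+]$. For some $R$, the range of $\Im V_R$ lies on one side of $b$ at a positive distance from it. Then $\low_{V_R}(E+ib)\gs1$ for all real $E$, while the means of $V-V_R$ over large balls tend to zero uniformly. So $[m_-,m_+]$ is exactly the set of those $b$ for which \eqref{objective} holds along $\Real_++ib$ for all bounded potentials with the same large-scale means as $V$.
\end{Remark}

\subsection{Examples}
\begin{Example}[Gain and loss in any position]
Suppose that $\Im V\geq c$ on some set and $\Im V\leq-c$ on another, and that both sets contain arbitrarily large balls. Then \eqref{objective} holds in the strip $|\Im\lambda|\leq c$ as $\Re\lambda\to+\infty$. Apart from boundedness, nothing is required of the rest of $V$.
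\end{Example}

\begin{Example}[Real potentials]
For real bounded $V$, the theorem says that the lengths of the spectral gaps tend to zero at high energies. There may be infinitely many gaps \cite{DFG}.
\end{Example}

\section{The local construction}\label{sec:local}

From now on $d\geq1$. We write $x=(x_1,x')$; if $d=1$, everything that involves $x'$ is to be omitted.

\subsection{Admissible class of potentials}
Fix $N,n\in\Nat_0$, $\kappa,\vartheta\in(0,1)$ and $C_0\geq1$. In this section the constants depend only on these numbers and $d$, and $h>0$ is sufficiently small. Put
\[
\cG:=\{x:\ |x_1|<h^{-\kappa},\ |x'|_\infty<\vartheta(1+|x_1|)\}.
\]

\begin{Assumption}\label{asm:local}
Let $1\leq K\leq h^{\kappa-1}$ and $Kh\leq\eps\leq1$. Let $Q\in W^{N,\infty}(\cG)$ satisfy, almost everywhere in $\cG$,
\begin{enumerate}[a)]
\item $|Q|\leq C_0K\langle x\rangle^n$, and $h^{|\alpha|}|\partial^\alpha Q|\leq C_0\eps^{|\alpha|}\langle x\rangle^n$ for $1\leq|\alpha|\leq N$;
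\item $|\Im Q|\leq C_0$ if $|x_1|\leq1$, and $\sgn(x_1)\Im Q\geq1/C_0$ if $|x_1|\geq1$.
\end{enumerate}
\end{Assumption}

Conjugation by $e^{-ix_1/h}$ turns $-h\Delta-(1+t)h^{-1}+Q$ into $p(D)+Q$, where
\[
p(\xi):=h|\xi|^2-2\xi_1-t/h=h^{-1}\big(|h\xi-e_1|^2-1-t\big).
\]

\subsection{The ansatz}
We first modify $Q$ and $p$ so as to obtain two invertible operators. Put
\begin{gather*}
\cL:=\{e_1\}\cup\{e_1\pm2\vartheta^{-1}e_j:2\leq j\leq d\},\\
\cP_+:=\{x:\ x_1<\tfrac12h^{-\kappa},\ \ \ell\cdot x>-\tfrac12\text{ for all }\ell\in\cL\},\qquad\cP_-:=-\cP_+ .
\end{gather*}
The pyramids $\cP_\pm$ have distance $\gs1$ from $\Real^d\setminus\cG$. Take an even $\chi\in C_0^\infty(\cG;[0,1])$ that equals $1$ on a neighbourhood of $\cP_+\cup\cP_-$ of fixed width and has derivatives bounded uniformly in $h$. Let $\chi_+$ be the product of $\chi$ with a fixed smooth function of $x_1$, with values in $[0,1]$, equal to $0$ for $x_1\leq-1$ and to $1$ for $x_1\geq-3/4$. Put
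\[
\chi_-(x):=\chi_+(-x),\qquad Q_\pm:=\chi_\pm Q\pm i(1-\chi_\pm).
\]
These potentials are bounded and equal $Q$ near $\cP_\pm$. Since $Kh\leq\eps$, they satisfy a) on $\Real^d$ with a larger constant. Moreover,
\begin{equation}\label{Qsign}
\pm\Im Q_\pm\geq-C_0\ \text{ if }|x_1|\leq1,\qquad\pm\Im Q_\pm\geq1/C_0\ \text{ if }|x_1|\geq1 .
\end{equation}

Fix a function $\sigma$ with $\sigma-i\in C_0^\infty(\Real^d)$ and $\Im\sigma\geq0$ such that $\Re\sigma(\eta)=|\eta|^2$ for $|\eta|\leq2$, $\Im\sigma(\eta)=0$ for $|\eta|\leq1$, and $\Im\sigma(\eta)=1$ for $|\eta|\geq2$. Let $\Sigma$ be the convolution kernel of $\sigma(D)-i$. Fix $\rho\in(0,1/2]$ with
\begin{equation}\label{rho}
4\rho\,\max_{\ell\in\cL}|\ell|\int|z|\,|\Sigma(z)|\,\der z\leq1,
\end{equation}
and let $0\leq t\leq t_0:=\rho/16$. Define
\[
p_+(\xi):=-2\xi_1-t/h+\rho^2h^{-1}\sigma(h\xi/\rho),\qquad p_-:=\overline{p_+},\qquad P_\pm:=p_\pm(D)+Q_\pm,
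\]
where $P_\pm$ have the domain $\{u\in L^2:\partial_1u\in L^2\}$. All derivatives of $p_\pm$ of positive order are bounded uniformly in $h$, and
\begin{equation}\label{ppm}
p_\pm(\xi)=p(\xi)\ \text{ for }|h\xi|\leq\rho,\qquad|p_\pm\pm i|^{-2}\ls\langle p\rangle^{-2}+h^2 .
\end{equation}
We show in Lemma~\ref{lem:energy} that $G_\pm:=P_\pm^{-1}$ exist.

Next we choose a family of sources. For $|h\xi'|\leq\rho/8$ let $\xi=(\xi_1,\xi')$ be the zero of $p$ given by $1-h\xi_1=(1+t-|h\xi'|^2)^{1/2}=:c_\xi$. Then $|h\xi|\leq\rho/4$ and $1/2\leq c_\xi\leq2$. Fix a real even $g\in C_0^\infty(\{|x'|_\infty<\vartheta/8\})$ of unit norm. Fix a real $\zeta\in C_0^\infty((-1,3))$ with $\zeta(s)+\zeta(-s)=1$ on $[-1,1]$, and let $\zeta_0:=1_{[-1,1]}\zeta'$. This function is smooth and even, with integral $1$. Put
\[
\Phi_\xi(x):=e^{i\xi\cdot x}g(x'),\qquad f=f_\xi:=2ic_\xi\,\delta^{-1}\zeta_0(x_1/\delta)\,\Phi_\xi,\qquad\delta:=c_0/K .
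\]
The constant $c_0\leq1/8$ is fixed in Lemma~\ref{lem:loc}. Notice that $\|f\|\approx\delta^{-1/2}$.

Finally, fix real $a_0,\dots,a_{N+1}\in C_0^\infty(B(0,\rho))$ with $a_0=1$ on $B(0,\rho/2)$ and $a_{j+1}=1$ near $\supp a_j$. Put $A_j:=a_j(hD)$ and $A:=A_{N+1}$. The pseudomode is
\begin{equation}\label{ansatz}
U:=\chi\,\big(Au_+-Au_-+w\big),
\end{equation}
where
\[
u_\pm:=G_\pm f,\qquad r_\pm:=[Q_\pm,A]u_\pm,\qquad w:=-(p(D)+i)^{-1}(r_+-r_-).
\]

The map $u\mapsto\overline{u(-\cdot)}$ exchanges $p_+(D)$ and $p_-(D)$, preserves Assumption~\ref{asm:local}, and sends $f$ to $-f$. We therefore give the proofs for the sign $+$ only.

A function $F$ is called \emph{negligible} if $\|\langle x\rangle^mF\|=\BigO(h^\infty)$ for every $m$. For example, $f-A_jf$ is negligible, because $h/\delta\ls h^\kappa$. For an operator $S$ we write $S=\wO(c)$ if for every $m$ there is $m'$ with $\|\langle x\rangle^mS\langle x\rangle^{-m'}\|\ls c$. Such bounds multiply under composition, and $A_j=\wO(1)$, $Q_\pm=\wO(K)$.

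\subsection{Localisation of the pseudomode}

\begin{Lemma}\label{lem:energy}
The operators $P_\pm$ are invertible and $G_\pm=\wO(1)$. Moreover, let $M\geq1$ be fixed and
\[
\psi(x):=-\tau\arctan\frac{\ell\cdot x-s}{\delta'},\qquad\mathsf m:=1+|\partial_1\psi|,
\]
where $\ell\in\cL$, $s\in\Real$, $0\leq\tau\leq M\log(1/h)$ and $h^{1-3\kappa/4}\leq\delta'\leq1$. Then, for $h$ small depending on $M$,
\begin{equation}\label{energy}
\|\mathsf m^{1/2}e^\psi G_+F\|\leq C\,\|\mathsf m^{-1/2}e^\psi F\|,
\end{equation}
with $C$ independent of $M$ and $\psi$.
\end{Lemma}
\begin{proof}
Let $\phi:=\psi-2(C_0+1)\arctan x_1$ and $B:=\rho^2h^{-1}\sigma(hD/\rho)$. Then $\partial_1\phi<0$ and $|\nabla\phi|\leq|\ell|\,|\partial_1\phi|$. Since $\Im\sigma\geq0$,
\begin{equation}\label{energy.id}
\Im\langle e^\phi P_+e^{-\phi}v,v\rangle\geq\int\big(\Im Q_++2|\partial_1\phi|\big)|v|^2-\big|\langle(e^\phi Be^{-\phi}-B)v,v\rangle\big| .
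\end{equation}
The kernel of the last operator is
\[
\rho^2h^{-1}(\rho/h)^d\,\Sigma\big(\rho(x-y)/h\big)\,\big(e^{\phi(x)-\phi(y)}-1\big).
\]
The part with $|x-y|>h^{1-\kappa/2}$ has norm $\BigO(h^\infty)$, because $\Sigma$ is a Schwartz function and $e^{\phi(x)-\phi(y)}\ls h^{-\pi M}$. Over distances at most $h^{1-\kappa/2}$, the function $\phi$ changes by $o(1)$ and $|\partial_1\phi|$ changes by a factor at most $2$. For such $x,y$ we therefore have
\[
|e^{\phi(x)-\phi(y)}-1|\leq4|\ell|\,|x-y|\min\{|\partial_1\phi(x)|,|\partial_1\phi(y)|\}.
\]
By $2|v(x)v(y)|\leq|v(x)|^2+|v(y)|^2$ and \eqref{rho}, the last term in \eqref{energy.id} is at most $\int(|\partial_1\phi|+\BigO(h^\infty))|v|^2$. Together with \eqref{Qsign} this gives
\[
\Im\langle e^\phi P_+e^{-\phi}v,v\rangle\geq\frac1{2C_0}\int\mathsf m\,|v|^2 .
\]
The operator $e^\phi P_+e^{-\phi}$ is a bounded perturbation of the self-adjoint operator $-2D_1$, so it is invertible. The Cauchy--Schwarz inequality and $|\phi-\psi|\ls1$ yield \eqref{energy}. The case $\tau=0$ gives $\|G_+\|\ls1$.

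The function $\eta\mapsto e^{i\eta\cdot x}G_+e^{-i\eta\cdot x}=(p_+(D-\eta)+Q_+)^{-1}$ is smooth in operator norm, and its derivatives at $0$ are bounded uniformly in $h$. So are, therefore, all iterated commutators of $G_+$ with the coordinates. Hence $G_+=\wO(1)$.
\end{proof}

\begin{Lemma}\label{lem:loc}
If $c_0$ is small enough, then, uniformly in $\xi$ and $t$,
\begin{enumerate}[i)]
\item $u_\pm$ is negligible outside $\cP_\pm$;
\item $|\langle u_+-u_-,f\rangle|\geq1/2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
i) On $\supp f$ we have $\ell\cdot x\geq-3/8$ for all $\ell\in\cL$. Apply \eqref{energy} with $s=-7/16$, $\delta'=1$, $\tau=M\log(1/h)$ and $M$ arbitrary. It shows that the norm of $u_+$ in each half-space $\{\ell\cdot x\leq-1/2\}$ is $\BigO(h^\infty)$. We also have $\|\langle x\rangle^mu_+\|\ls\|f\|\ls h^{-1/2}$ for every $m$. This supplies the weights by interpolation, and it covers the region $x_1\geq h^{-\kappa}/2$.

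ii) Let $u^0_+:=\zeta(x_1/\delta)\Phi_\xi$ and $u^0_-:=-\zeta(-x_1/\delta)\Phi_\xi$, so that $u_+^0-u_-^0=\Phi_\xi$ for $|x_1|\leq\delta$. The function $(p_+-p)(D)u^0_+$ is negligible. Since $p(\xi)=0$,
\[
e^{-i\xi\cdot x}p(D)e^{i\xi\cdot x}=2ic_\xi\partial_1+2h\xi'\cdot D'-h\Delta .
\]
Hence $P_+u^0_+=f+f_1+f_2$ up to a negligible function, where
\begin{align*}
&\supp f_1\subset\{\delta\leq x_1\leq3\delta\},&&\|f_1\|\ls\delta^{-1/2},\\
&\supp f_2\subset\{|x_1|\leq3\delta\},&&\|f_2\|\ls(K+h\delta^{-2})\delta^{1/2}.
\end{align*}
Use \eqref{energy} with $\psi=-M\arctan(x_1/\delta)$. For $|x_1|\leq3\delta$ we have $\mathsf m\approx M/\delta$. The values of $\psi$ on $\supp f_1$ do not exceed its values on $\{|x_1|\leq\delta\}$. Therefore
\[
\|u_+-u^0_+\|_{L^2(|x_1|<\delta)}\leq C\delta^{1/2}\big(M^{-1}+e^{3M}(c_0+h/\delta)\big)+\BigO(h^\infty),
\]
with $C$ independent of $M$ and $c_0$. The same holds for $u_--u_-^0$. Choose $M$ large, then $c_0$ small, then $h$ small. This gives $|\langle u_+-u_--\Phi_\xi,f\rangle|\leq1/2$, whereas $|\langle\Phi_\xi,f\rangle|=2c_\xi\geq1$.
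\end{proof}

\subsection{Remainder estimate}
Put $R:=(p(D)+i)^{-1}$ and $R_\pm:=(p_\pm(D)\pm i)^{-1}$. The first step uses the regularity of $Q$, if there is any.

\begin{Lemma}\label{lem:factor}
There are functions $Q_\pm^\sharp$, independent of $t$, with $|Q_\pm^\sharp|\ls K\eps^N\langle x\rangle^n$, and operators $Y_\pm=\wO(K\eps^N)$, $Y_\pm^\sharp=\wO(K)$, such that
\[
[Q_\pm,A]G_\pm A_0=[Q_\pm,A]R_\pm Y_\pm+[Q_\pm^\sharp,A]R_\pm Y^\sharp_\pm .
\]
\end{Lemma}
\begin{proof}
Let $\varphi\in C_0^\infty(\Real^d)$ equal $1$ near $0$, and put $Q_+^\sharp:=Q_+-\varphi(hD)Q_+$. We take $\supp\varphi$ so small that $(1-A_{j+1})(Q_+-Q_+^\sharp)A_j=0$ for $0\leq j\leq N$. Since also $A_{j+1}A_j=A_j$,
\begin{equation}\label{split}
[Q_+,A_{j+1}]=[Q_+,A_{j+1}](1-A_j)+[Q_+^\sharp,A_{j+1}]A_j .
\end{equation}
Let $S_j:=(1-A_j)G_+A_0$. The case $j=N$ of \eqref{split} gives the claimed identity with
\[
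Y_+:=(p_+(D)+i)S_N,\qquad Y^\sharp_+:=A_N(p_+(D)+i)G_+A_0 .
\]
We have $(p_+(D)+i)G_+=1-(Q_+-i)G_+=\wO(K)$. This bounds $Y_+^\sharp$, and it completes the proof if $N=0$.

Let $N\geq1$. The moments of positive order of the kernel of $\varphi(hD)$ vanish, so Taylor's formula and a) give $|Q_+^\sharp|\ls\eps^N\langle x\rangle^n$. The bound on $\nabla Q_+$ and Schur's test give $[Q_+,A_j]=\wO(\eps)$. Put $T_j:=[Q_+,A_j]G_+A_0$. For $j\geq1$ we have $(1-A_j)A_0=0$ and thus $P_+S_j=-T_j$. By \eqref{split},
\[
T_{j+1}=\wO(\eps)S_j+\wO(\eps^N).
\]
Starting from $S_0=\wO(1)$, induction gives $T_j,S_j=\wO(\eps^j)$ for $1\leq j\leq N$. Hence $Y_+=-T_N-(Q_+-i)S_N=\wO(K\eps^N)$.
\end{proof}

The second step needs no regularity, and it is here that the dimension enters.

\begin{Lemma}\label{lem:HS}
For $F\in L^2\cap L^\infty$ let $\cE^\pm_F(t):=h^{(d-1)/2}\|R[F,A]R_\pm\|_\HS$. Then
\[
\cE_F^\pm(t)\ls h^{\theta_d}\|F\|,\qquad\int_0^{t_0}\cE^\pm_F(t)^2\,\der t\ls h\|F\|^2 .
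\]
\end{Lemma}
\begin{proof}
In the Fourier representation, the kernel of $[F,A]$ is a constant multiple of $\hat F(\xi-\eta)\big(a_{N+1}(h\eta)-a_{N+1}(h\xi)\big)$. It vanishes unless $|h\xi|\leq\rho$ or $|h\eta|\leq\rho$. Let $\mu:=\langle p\rangle^{-2}+h^2$. By \eqref{ppm},
\begin{gather*}
\cE^\pm_F(t)^2\ls\int|\hat F(q)|^2\min\{1,h|q|\}^2\big(J(q)+J(-q)\big)\,\der q,\\
J(q):=h^{d-1}\int_{|h\xi|\leq\rho}\mu(\xi)\mu(\xi+q)\,\der\xi .
\end{gather*}
Write $\xi=e_1/h+\varrho\,\omega$ with $1/2\leq h\varrho\leq3/2$. Then $p(\xi)=h\varrho^2-(1+t)/h$ and $p(\xi+q)=p(\xi)+h|q|^2+2h\varrho\,\omega\cdot q$. Integrate first in $\omega$, using Lemma~\ref{lem:sphere}, and then in $\varrho$. This gives $J(q)\ls\langle q\rangle^{-2\theta_d}+h^2$.

For the second bound, integrate first in $t$:
\[
\int_0^{t_0}\mu(\xi)\mu(\xi+q)\,\der t\ls h\,\big\langle2h\xi\cdot q+h|q|^2-2q_1\big\rangle^{-2}+h^3 .
\]
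Integration in $\xi$ then gives $\int_0^{t_0}J(q)\,\der t\ls\langle q\rangle^{-1}+h^2$. Both claims follow from $\min\{1,h|q|\}^2\langle q\rangle^{-s}\leq h^s$, valid for $0\leq s\leq1$.
\end{proof}

\begin{Proposition}\label{prop:rem}
There is a function $\cE(t)\geq h$ with $\cE(t)\ls h^{\theta_d}$ and $\int_0^{t_0}\cE(t)^2\,\der t\ls h$ such that, for every $t$, some admissible $\xi$ satisfies
\[
\|\langle x\rangle^nw\|+h\|r_+-r_-\|\ls K^{5/2}\eps^N\cE(t).
\]
\end{Proposition}
\begin{proof}
Let $\mathbb E$ be the mean over the ball $|h\xi'|\leq\rho/8$. By Minkowski's inequality in $x_1$ and Plancherel's theorem in $x'$, every $u\in L^2$ satisfies
\[
\big(\mathbb E|\langle u,f_\xi\rangle|^2\big)^{\frac12}\ls h^{\frac{d-1}2}\int\delta^{-1}|\zeta_0(x_1/\delta)|\,\|u(x_1,\cdot)\|\,\der x_1\ls h^{\frac{d-1}2}K^{\frac12}\|u\| .
\]
Summing over $u=T^*v_j$, with $(v_j)$ an orthonormal basis, we get for every Hilbert--Schmidt operator $T$
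\begin{equation}\label{trace}
\mathbb E\|Tf_\xi\|^2\ls h^{d-1}K\,\|T\|_\HS^2 .
\end{equation}

By Lemma~\ref{lem:factor}, $r_+$ is, up to a negligible function, a sum of two terms
\[
[F,A]R_+Yf,\qquad|F|\ls\langle x\rangle^n,\quad Y=\wO(K^2\eps^N),
\]
where $F=Q_+/K$ or $F=Q_+^\sharp/(K\eps^N)$. Since $R_+=\wO(1)$, we get $\|r_+\|\ls K^{5/2}\eps^N$.

It remains to move the weights. Each derivative of $(p+i)^{-1}$ is $\ls|p+i|^{-1}$, because $|\nabla p|^2\ls\langle p\rangle$, and the same holds for $p_+$. With the polynomial $\mathsf w:=\langle x\rangle^{2(n+d)}$ we thus have
\[
\|\langle x\rangle^nRu\|\ls\sum_{|\alpha|\leq n}\|Rx^\alpha u\|,\qquad\mathsf wR_+=R_+Z\quad\text{with}\quad Z=\wO(1).
\]
For $|\alpha|\leq n$ the functions $F_\alpha:=x^\alpha F/\mathsf w$ are independent of $t$ and uniformly bounded in $L^2\cap L^\infty$. Moreover,
\[
x^\alpha[F,A]-[F_\alpha,A]\mathsf w=F_\alpha[\mathsf w,A]+[A,x^\alpha]F=\wO(h).
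\]
Consequently,
\[
\big\|\langle x\rangle^nR[F,A]R_+Yf\big\|\ls\sum_{|\alpha|\leq n}\big\|R[F_\alpha,A]R_+ZYf\big\|+hK^{5/2}\eps^N .
\]
All $f_\xi$ are supported in a fixed ball $B$, and $\|ZY1_B\|\ls K^2\eps^N$. By \eqref{trace}, the quadratic mean of each term of the sum is $\ls K^{5/2}\eps^N\cE^+_{F_\alpha}(t)$.

Define $\cE(t)$ as $h$ plus the sum of the finitely many $\cE^\pm_{F_\alpha}(t)$ arising from $r_+$ and $r_-$. Negligible terms are absorbed because $\eps\geq h$. The claimed bound then holds in quadratic mean over $\xi$, hence for some $\xi$. Lemma~\ref{lem:HS} gives the properties of $\cE$.
\end{proof}

\begin{Theorem}\label{thm:local}
Let Assumption~\ref{asm:local} hold and put
\[
\low(t):=\inf\big\{\|(-h\Delta-(1+t)h^{-1}+Q)u\|:u\in C_0^\infty(\cG),\ \|u\|=1\big\}.
\]
Then, for all sufficiently small $h$,
\[
\sup_{0\leq t\leq t_0}\low(t)\ls K^4\eps^Nh^{\theta_d},\qquad\Big(\int_0^{t_0}\low(t)^2\,\der t\Big)^{\frac12}\ls K^4\eps^Nh^{\frac12}.
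\]
\end{Theorem}
\begin{proof}
We show that $\low(t)\ls K^4\eps^N\cE(t)$. A plane wave times a fixed bump function gives $\low(t)\ls K$. So we may assume that $K^3\eps^N\cE(t)$ is smaller than a suitable constant.

Take $\xi$ from Proposition~\ref{prop:rem} and $U$ from \eqref{ansatz}. Then $U\in H^2$ has compact support in $\cG$. By \eqref{ppm}, $(p(D)+Q_\pm)Au_\pm=Af+r_\pm$. The terms $Af$ cancel in the difference, and $r_+-r_-$ cancels against $(p(D)+i)w$. Thus
\begin{align*}
(p(D)+Q)U={}&\chi(Q-i)w+[p(D),\chi]w\\
&+\sum_\pm\pm\big(\chi(Q-Q_\pm)+[p(D),\chi]\big)Au_\pm .
\end{align*}
The second line involves $Au_\pm$ and its gradient only at distance $\gs1$ from $\cP_\pm$. It is negligible by Lemma~\ref{lem:loc}~i) and the rapid decay of the kernel of $A$.

The first line has norm $\ls K\|\langle x\rangle^nw\|+\|hDw\|$. Since $|h\eta|\ls1+h|p(\eta)|$ for all $\eta$, we have $\|hDw\|\ls\|w\|+h\|r_+-r_-\|$. Hence
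\[
\|(p(D)+Q)U\|\ls K^{7/2}\eps^N\cE(t).
\]

On the other hand, $\chi=1$ on $\supp f$ and $Af-f$ is negligible, so
\[
\langle U,f\rangle=\langle u_+-u_-,f\rangle+\langle w,f\rangle+\BigO(h^\infty).
\]
Here $|\langle w,f\rangle|\ls K^3\eps^N\cE(t)$ is small. Lemma~\ref{lem:loc}~ii) gives $|\langle U,f\rangle|\geq1/4$, whence $\|U\|\gs K^{-1/2}$.
\end{proof}

\section{Decay rates}\label{sec:rates}

\subsection{Pseudomodes for $\lambda\to+\infty$}

\begin{Assumption}\label{asm:global}
Let $N\in\Nat_0$, $\beta\geq\gamma\geq0$, $\nu\geq-1$ and $\beta+\nu<2\gamma+1$. Let $V\in W^{N,\infty}_{\rm loc}(\Real^d)$ satisfy the following.
\begin{enumerate}[a)]
\item $|\Im V|\ls\langle x\rangle^\gamma$, and $|\partial^\alpha V|\ls\langle x\rangle^{\beta+\nu|\alpha|}$ for $|\alpha|\leq N$.
\item There is a non-empty open cone $\Gamma$ such that $\pm\Im V(x)\gs|x|^\gamma$ for all sufficiently large $x\in\pm\Gamma$.
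\end{enumerate}
\end{Assumption}

\begin{Theorem}\label{thm:real}
Let Assumption~\ref{asm:global} hold and put
\[
\mathsf r(\theta):=\frac{N\big(\gamma+1-(\beta-\gamma+\nu)_+\big)+(\gamma+2)\theta-\gamma-4(\beta-\gamma)}{2(\gamma+1)} .
\]
Then, as $\lambda,\Lambda\to+\infty$,
\[
\low_V(\lambda)\ls\lambda^{-\mathsf r(\theta_d)},\qquad\Big(\frac1\Lambda\int_\Lambda^{2\Lambda}\low_V(\lambda)^2\,\der\lambda\Big)^{\frac12}\ls\Lambda^{-\mathsf r(1/2)} .
\]
For $\beta=\gamma=\nu=0$ these are the estimates \eqref{intro.rate} and \eqref{intro.mean}.
\end{Theorem}
\begin{proof}
After a rotation, $\{|x'|_\infty<2\vartheta x_1\}\subset\Gamma$ for some $\vartheta\in(0,1)$. Use \eqref{scaling} with $x_0=0$, $z=0$ and $k=L^{\gamma+1}$. Then $h=L^{-\gamma-2}$ and $Q=L^{-\gamma}V(L\,\cdot)$. Put
\[
K:=L^{\beta-\gamma},\qquad\eps:=k^{-1}L^{(\beta-\gamma+\nu)_+}.
\]
The restrictions on the exponents give $Kh\leq\eps\leq1$. They also give $\beta-\gamma<\gamma+2$, so $K\leq h^{\kappa-1}$ for some $\kappa\in(0,1)$. Take an integer $n\geq\beta+N\nu_+$. Then $|Q|\ls K\langle y\rangle^n$, and for $1\leq|\alpha|\leq N$,
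\[
h^{|\alpha|}|\partial^\alpha Q|\ls k^{-|\alpha|}L^{(\beta-\gamma+\nu|\alpha|)_+}\langle y\rangle^n\leq\eps^{|\alpha|}\langle y\rangle^n .
\]
The hypotheses on $\Im V$ give Assumption~\ref{asm:local}~b) for large $L$.

Apply Theorem~\ref{thm:local} and observe that $(k/L)K^4\eps^Nh^\theta=k^{-2\mathsf r(\theta)}$. For the mean, cover $[\Lambda,2\Lambda]$ by a bounded number of intervals $[k^2,(1+t_0)k^2]$.
\end{proof}

\subsection{Pseudomodes for general curves}

\begin{Theorem}\label{thm:curves}
Let $\gamma\geq1$ and $c,\eta>0$. Let $V$ be smooth for large $x$, with $|\partial^\alpha V(x)|\ls|x|^{\gamma-|\alpha|}$ for each $\alpha$. Then $\low_V(V(x_0)+a)=\BigO(|x_0|^{-\infty})$ as $|x_0|\to\infty$, uniformly in $x_0$ and $a$ with
\[
|\nabla\Im V(x_0)|\geq c|x_0|^{\gamma-1},\qquad|x_0|^{\frac23(\gamma-1)+\eta}\leq a\leq|x_0|^{2(\gamma+1)-\eta}.
\]
\end{Theorem}
\begin{proof}
Rotate so that $\nabla\Im V(x_0)$ points along $e_1$. Use \eqref{scaling} with $z=V(x_0)$, $k^2=a$ and $L^2=k|x_0|^{1-\gamma}$. Then
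\[
|x_0|^{3\eta/4}\leq h^{-1}\leq|x_0|^{\gamma+2},\qquad L\leq|x_0|^{1-\eta/4}.
\]
For small fixed $\kappa$ and $\vartheta=1/2$, we get $L|y|=o(|x_0|)$ uniformly on $\cG$. On this set all derivatives of $Q$ of positive order are bounded, $|Q(y)|\ls|y|$, and $\Im Q(y)=c'y_1+o(|y|)$ with $c'\approx1$. So Assumption~\ref{asm:local} holds with $K=n=1$, $\eps=h$ and any $N$. Theorem~\ref{thm:local} gives $\low_V(V(x_0)+a)\ls(k/L)h^N$.
\end{proof}

\subsection{Examples}

\begin{Example}[Polynomials]
Let $V$ be a polynomial on $\Real^d$ such that $\Im V$ has odd degree $\gamma$ and $\deg\Re V<2\gamma+2$. An instance is the complex H\'enon--Heiles potential $|x|^2+ix_1^2x_2$. For every $b\in\Real$, the potential $V-ib$ satisfies Assumption~\ref{asm:global} with $\nu=-1$ and all $N$. Hence $\low_V(\lambda+ib)=\BigO(\lambda^{-\infty})$ as $\lambda\to+\infty$. In particular, $H_V$ is not similar to a self-adjoint operator. The restriction on the degrees is that of \cite[Ex.~3.8]{KS}.
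\end{Example}

\begin{Example}[Growing potentials without regularity]
Let $V=\langle x\rangle^\gamma m$, where $m\in L^\infty(\Real^d)$ and $\pm\Im m\geq c>0$ on $\pm\Gamma$. Theorem~\ref{thm:real} with $N=0$ and $\beta=\gamma$ gives \eqref{objective} for $\lambda\to+\infty$ if $\gamma<2$ and $d\geq3$, or if $\gamma<2/3$ and $d=2$.
\end{Example}

\begin{Example}[The region $\Omega$]
Let $V=iW$, where $W$ is real and has the derivative bounds of Theorem~\ref{thm:curves}. Suppose that $W\approx|x|^\gamma$ and $|\nabla W|\approx|x|^{\gamma-1}$ along some unbounded curve. Then $\low_V(a+ib)=\BigO(b^{-\infty})$ as $b\to+\infty$ in
\[
b^{\frac23\frac{\gamma-1}\gamma+\eta}\leq a\leq b^{2\frac{\gamma+1}\gamma-\eta},\qquad\eta>0 .
\]
This is the region of \cite[Ex.~5.3]{KS}. For $V=ix^2$ on the line, its exponents are optimal by \cite{PS}.
\end{Example}

\section{Optimality}\label{sec:sharp}

\subsection{A class of reflecting potentials}
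Fix $N\in\Nat_0$ and a smooth function $V_0$ on $\Real$ that equals $-i$ for $x\leq-1$ and $i$ for $x\geq0$. We consider
\begin{equation}\label{Vex}
V:=V_0-ib+w'+w^2,\qquad|b|<1/4,
\end{equation}
where $w$ is smooth, supported in $[1,\infty)$, and satisfies
\begin{equation}\label{wbounds}
|w^{(j)}(x)|\leq C_j\,\eta\,x^{j-N-1},\qquad j\in\Nat_0 .
\end{equation}
The constant $\eta>0$ is so small that $|w'+w^2|\leq1/4$. Then $V\in W^{N,\infty}(\Real)$, with $\Im V\geq1/2$ for $x\geq0$ and $\Im V\leq-1/2$ for $x\leq-1$.

Let $k$ be large and $z:=(k^2-i(1-b))^{1/2}=k-i(1-b)/(2k)+\BigO(k^{-3})$. Define
\[
(\cI F)(x):=\int_x^\infty e^{-2iz(y-x)}F(y)\,\der y .
\]
The kernel has modulus at most $e^{-(y-x)/(2k)}$. Suppose that $r$ solves
\begin{equation}\label{Riccati}
r=-\cI\big(w(1-r^2)\big),\qquad|r|\leq1/2,\qquad\text{on }[x_*,\infty),
\end{equation}
for some $x_*\geq0$. Then $r'=2izr+w(1-r^2)$. A direct computation shows that
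\begin{equation}\label{psi+}
\psi_+(x):=(1+r(x))\exp\int_{x_*}^x(wr-iz)\qquad\text{satisfies}\qquad\frac{\psi_+'}{\psi_+}=w-iz\,\frac{1-r}{1+r}
\end{equation}
and solves $-\psi''+V\psi=k^2\psi$. It decays exponentially at $+\infty$.

\begin{Lemma}\label{lem:lower}
Fix $\delta,l>0$, and let $1\leq X\ls k^{1-\delta}$ and $0\leq x_*\leq2X$. Let $w_\inn$ be supported in $[1,2X]$, satisfy \eqref{wbounds} uniformly in $k$, and equal $w$ on $(-\infty,x_*]$. Let $r$ and $r_\inn$ solve \eqref{Riccati} for $w$ and $w_\inn$, respectively. If $|r(x_*)-r_\inn(x_*)|\gs k^{-l}$, then $\low_V(k^2)\gs k^{-l}$ for large $k$.
\end{Lemma}
\begin{proof}
We use Gronwall's inequality for $|u|+|u'|/k$. For bounded potentials, its constants are uniform on intervals of length $\ls k$.

Let $V_\inn$ be given by \eqref{Vex} with $w_\inn$. It is locally constant outside $[-1,2X]$, and $|V_\inn^{(j)}|\ls X^j$. For any $n$, the JWKB expansion \cite[Lemmata~2.1 and~2.2]{KS} provides a function $g$ with
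\[
\frac{g'}g=-i(k^2-V_\inn)^{1/2}+\BigO(1),\qquad-g''+(V_\inn-k^2)g=\BigO\big((X/k)^{n+1}\big)\,g,
\]
where both error terms vanish outside $[-1,2X]$. On the two outer half-lines, $g$ is thus an exact decaying solution. By Gronwall's inequality, the solutions for $V_\inn$ that decay at $-\infty$ and at $+\infty$ have logarithmic derivatives at $x_*$ which are $\BigO(k)$ and differ by $\BigO(k^{-\infty})$.

Now let $\psi_\pm$ be the solutions for $V$ that decay at $\pm\infty$, normalised by $\psi_\pm(x_*)=1$, and put $\mu_\pm:=\psi_\pm'(x_*)$. Since $V=V_\inn$ to the left of $x_*$, the previous paragraph and \eqref{psi+} give
\[
|\mu_\pm|\ls k,\qquad|\mu_+-\mu_-|\gs k^{1-l}.
\]
Let $u\in H^2(\Real)$, $F:=(H_V-k^2)u$ and $Z:=|u(x_*)|+|u'(x_*)|/k$. On $[-1,x_*]$ we have $|u|+|u'|/k\ls Z+k^{-1/2}\|F\|$. On each of the two remaining half-lines, take the imaginary part of $\int F\bar u$ and use the sign of $\Im V$. Together these give
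\[
\|u\|\ls\|F\|+k^{1/2}Z .
\]
The same argument shows that $\psi_\pm$ has norm $\ls k^{1/2}$ on $\{\pm(x-x_*)>0\}$. Integrating $F\psi_\pm$ over these half-lines, we obtain $|u'(x_*)-\mu_\pm u(x_*)|\ls k^{1/2}\|F\|$. Hence $Z\ls k^{l-1/2}\|F\|$, and so $\|u\|\ls k^l\|F\|$.
\end{proof}

\subsection{Sharpness of the rates}

\begin{Theorem}\label{thm:sharp}
Let $N\in\Nat_0$.
\begin{enumerate}[i)]
\item For every $d\geq1$ there is $V\in W^{N,\infty}(\Real^d)$, satisfying Assumption~\ref{asm:global} with $\beta=\gamma=\nu=0$, such that
\[
\|(H_V-\lambda)^{-1}\|\ls\lambda^{\frac{N+1}2}\qquad\text{for all large }\lambda>0 .
\]
\item For $d=1$ there are such a potential and a sequence $\lambda_j\to+\infty$ with $\|(H_V-\lambda_j)^{-1}\|\ls\lambda_j^{N/2}$. In particular, the case $N=0$ shows that Theorem~\ref{thm:all} fails on the line.
\end{enumerate}
\end{Theorem}
\begin{proof}
i) First let $d=1$. Take a smooth $\chi:\Real\to[0,1]$ that equals $0$ for $x\leq1$ and $1$ for $x\geq2$, and put
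\[
w(x):=\eta\,\chi(x)\,x^{-N-1}e^{ix^2}.
\]
Let $x_*:=0$, $X:=k^{1-1/(2N+2)}$, $w_\out:=\chi(\cdot/X)\,w$ and $w_\inn:=w-w_\out$.

The integral of $e^{i(y^2-2ky)}$ is $\BigO(1)$ over any interval, and $\BigO(1/k)$ over any interval in $(-\infty,k/2]$. The factor $e^{-2i(z-k)(y-x)}$ is bounded and has uniformly bounded variation in $y\geq x$. Integration by parts therefore yields
\[
\|\cI w_\inn\|_\infty\ls k^{-1},\qquad\|\cI w_\out\|_\infty\ls k^{-1}X^{-N-1}+k^{-N-1}\ls k^{-N-1}.
\]
In $(\cI w_\out)(0)$ the range $y\leq k/2$ contributes $\BigO(k^{-N-3/2})$. Stationary phase at $y=k$ gives
\[
|(\cI w_\out)(0)|=\big(\eta\sqrt\pi\,e^{b-1}+o(1)\big)\,k^{-N-1}.
\]

The maps $F\mapsto\cI(wF)$ and $F\mapsto\cI(w_\inn F)$ have norm $\ls\log k$ on $L^\infty$, and $F\mapsto\cI(w_\out F)$ has norm $\ls X^{-N}\log k$. The contraction principle gives solutions $r,r_\inn=\BigO(1/k)$ of \eqref{Riccati}. Their difference satisfies
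\[
r-r_\inn=-\cI w_\out+\cI\big(w(r+r_\inn)(r-r_\inn)\big)+\cI(w_\out r_\inn^2).
\]
The second term on the right is $o(1)\|r-r_\inn\|_\infty$. The third is $\BigO(k^{-2}X^{-N}\log k)=o(k^{-N-1})$. Hence $|r(0)-r_\inn(0)|\approx k^{-N-1}$, and Lemma~\ref{lem:lower} gives $\low_V(k^2)\gs k^{-N-1}$ for all large $k$.

We now choose $b$. For the moment let $b=0$. Replacing $V$ by $-i$ on $[-1,0]$ and imposing a Dirichlet condition at $0$ changes the resolvent by a compact operator. The result is a direct sum of two operators whose numerical ranges avoid the strip $|\Im\lambda|<1/2$. The far left part of this strip lies in the resolvent set of $H_V$, so the spectrum of $H_V$ in the strip is discrete by the analytic Fredholm theorem. We can thus fix $|b|<1/4$ such that the operator with potential \eqref{Vex} has no real spectrum. Then $\low_V(\lambda)\gs1$ on every half-line $(-\infty,\lambda_0]$.

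For $d\geq2$ take the potential $x\mapsto V(x_1)$. By the Fourier transform in $x'$, its resolvent norm at $\lambda$ is the supremum of the one-dimensional norms at the points of $(-\infty,\lambda]$. This is $\ls\lambda^{(N+1)/2}$.

ii) Let $b=0$ and $k_j:=2^{2^j}$. Take $0\leq\chi_1\in C_0^\infty((1,2))$ with integral $1$, and put
\[
w(x):=\eta\sum_{j\geq1}k_j^{-N-1}e^{2ik_jx}\chi_1(x/k_j).
\]
This satisfies \eqref{wbounds}. For $k=k_j$ let $x_*=X:=2k^{1/2}$, and let $w_\inn$ be the sum of the first $j-1$ terms. Then $r_\inn=0$ on $[X,\infty)$.

On $L^\infty([X,\infty))$ the map $F\mapsto\cI(wF)$ has norm $\ls\eta k^{-N}$. If $\eta$ is small, \eqref{Riccati} therefore has a solution with $r=-\cI w+\BigO(\eta^3k^{-3N})$. The terms of $w$ with index larger than $j$ contribute an exponentially small amount to $(\cI w)(X)$, so
\[
|(\cI w)(X)|=\eta k^{-N}\Big(\int e^{-s}\chi_1(s)\,\der s+o(1)\Big).
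\]
Thus $|r(X)|\gs k^{-N}$ for a small fixed $\eta$. Lemma~\ref{lem:lower} gives the claim with $\lambda_j:=k_j^2$. For this potential $m_-<0<m_+$, which proves the last statement.
\end{proof}

For $d\geq3$, Theorems~\ref{thm:real} and~\ref{thm:sharp} together show that the potential in i) satisfies $\|(H_V-\lambda)^{-1}\|\approx\lambda^{(N+1)/2}$ as $\lambda\to+\infty$.

\end{document}
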